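\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\unfo}{\textup{UNFO}\xspace}
\newcommand{\unfp}{\textup{UNFP}\xspace}
\newcommand{\twoexp}{\textup{2ExpTime}\xspace}
\newcommand{\nf}{\widehat{\phi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rej}{\mathit{Rej}}

\begin{document}

\title{Satisfiability for unary negation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ten Cate and Segoufin proved that satisfiability and finite satisfiability are
\twoexp-complete for the unary negation fragments of first-order logic and of
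least fixpoint logic. Their proof depends on Vardi's and Boja\'nczyk's theorems
on two-way alternating automata and on Otto's acyclic covers. We give a short
proof that needs none of these. The upper bounds use only the basic properties
of ordinals and of monotone fixpoints, and one elimination procedure decides
both problems. The finite model property of the first-order fragment is
obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Why is unary negation decidable? The logics \unfo and \unfp of ten Cate and
Segoufin~\cite{CS13} are the fragments of first-order logic and of monadic least
fixpoint logic in which a negated formula has at most one free variable. The
central result about them is the following.

\begin{theorem}[\cite{CS13}]\label{thm-main}
For both \unfo and \unfp, satisfiability and finite satisfiability are
\twoexp-complete. The lower bounds hold over a fixed finite schema. Moreover,
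\unfo has the finite model property.
\end{theorem}

The explanation given in~\cite{CS13} is a translation into the two-way
$\mu$-calculus. The translation is correct on structures without short cycles,
which Otto's covers~\cite{Otto04} provide. The translated formula is then
handled by Vardi's theorem~\cite{Vardi98} on arbitrary structures, and by
Boja\'nczyk's theorem~\cite{Boj02} on finite ones. Most of the difficulty lies
in these three results. The alternative route through guarded
negation~\cite{BCS15} also leads to two-way automata, and needs stronger covers.

In this paper we prove Theorem~\ref{thm-main} directly. We use no automata,
games or covers, and we do not rewrite queries into acyclic ones. As usual, we
witness the truth of fixpoints by ordinal ranks and unravel the model into a
tree. The correctness of the ranks can then be checked in subtrees of bounded
depth, which we call \emph{windows}, and it depends only on how the ranks in a
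window compare. Three short arguments do the rest.
\begin{enumerate}
\item A tree with finitely many ranks folds into a finite model, because $k$
  elements always miss one of the $k+1$ residues of the depth modulo $k+1$.
\item If ranks are allowed to decrease from one window to the next, then
  ordinals can be replaced by natural numbers of doubly exponential magnitude.
  This is proved by choosing lexicographically least representatives.
\item From such numbers, exact ranks are recovered by an explicit rule: add a
  power of $\omega$ for arbitrary models, and take a midpoint for finite ones.
\end{enumerate}
The algorithm lists the windows with small ranks and discards those that cannot
be continued.

\medskip

\textbf{Outline of the paper.} Section~\ref{sec-prelim} recalls the logics, a
normal form, and ranks. Section~\ref{sec-trees} relates models to trees and
proves the finite model property. Section~\ref{sec-sat} proves the upper bounds
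and Section~\ref{sec-lower} the lower bounds. Section~\ref{sec-discussion}
compares the proof with earlier work and credits the ideas it borrows.

\section{Preliminaries}\label{sec-prelim}

Structures are relational and non-empty. Relation symbols have positive arity;
a nullary symbol can be simulated by $\exists x\,P(x)$. A structure is
\emph{connected} if the graph joining any two elements that occur in a common
fact is connected. Sequences of ordinals of equal length are compared
lexicographically, which is a well-order.

The \emph{stages} of a monotone operator $F$ on sets are
$F^{\xi}=\bigcup_{\xi'<\xi}F(F^{\xi'})$. The least fixpoint of $F$ is
$\bigcup_\xi F(F^\xi)$, and its greatest fixpoint contains every set $A$ with
$A\subseteq F(A)$.

\subsection{\unfo and \unfp}

Formulas of \unfo are built from relational atoms and equalities using $\land$,
$\lor$, $\exists$, and negation of formulas with at most one free variable.
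\unfp adds atoms $X(x)$, for unary fixpoint variables $X$, and least fixpoints
$[\mu X.\beta(x)](y)$. Here $\beta$ is positive in $X$ and has no free
first-order variable other than $x$. We write $\nu$ for the dual, greatest
fixpoint operator.

Until Section~\ref{sec-lower} we fix a \unfp sentence $\phi$ of length $n$, and
we put $k=n+1$. The schema consists of the symbols of $\phi$ and a fresh binary
symbol $E$.

A \emph{normal formula} has the form $[\mu X.\beta(x)](y)$ or
$[\nu X.\beta(x)](y)$, with a \emph{body} $\beta$ of one of the two kinds below.
A \emph{call} is an atom $Y(z)$, with $Y$ a fixpoint variable, or a normal
formula $\psi(z)$.
\begin{itemize}
\item An \emph{existential} body is $\exists\bar z\,\gamma$, where $\gamma$ is
  built from relational atoms, equalities and calls using $\land$ and $\lor$.
\item A \emph{universal} body is
  $\forall\bar z\,(\alpha\to\theta_1\lor\dots\lor\theta_l)$, where the
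  $\theta_i$ are calls and $\alpha$ is a conjunction of relational atoms that is
  connected when viewed as a structure on $x,\bar z$.
\end{itemize}
Tuples, conjunctions and disjunctions may be empty.

\begin{lemma}\label{lem-nf}
One can compute in exponential time a normal formula $\nf(x)$ that is equivalent
to $\phi$ on all structures in which $E$ is strongly connected. It has size
$2^{O(n)}$, and each body has at most $k$ first-order variables of its own. If
$\phi$ is in \unfo, then $\mu$ does not occur in $\nf$.
\end{lemma}

\begin{proof}
A \unfp formula $\chi(x)$ with at most one free variable is an existential
positive combination of relational atoms, equalities, and subformulas
$\theta(z)$ that are fixpoint atoms, negations or fixpoints. If such a
subformula has no free variable, we regard it as a formula in $x$. Pull out the
quantifiers, pass to disjunctive normal form, remove equalities by identifying
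variables, and split each disjunct into connected components. This turns $\chi$
into a positive Boolean combination of formulas $\lambda(x)$ and
$\exists y\,\lambda(y)$, where each $\lambda$ has the form
$\exists\bar z\,(\alpha\land\bigwedge_j\theta_j(z_j))$ with $\alpha$ connected.
Do this for $\phi$ and, recursively, inside each $\theta_j$. A combination with
$b$ symbols of its own yields at most $2^b$ disjuncts, each no longer than the
original, so the total size is $2^{O(n)}$.

Now push negations inwards, dualizing fixpoints. By positivity, no fixpoint atom
remains negated. Replace each formula $\forall y\,\neg\lambda(y)$ by
\[
 [\nu Y.\ \neg\lambda(x)\land\forall z\,(E(x,z)\to Y(z))](x),
\]
which is equivalent to it when $E$ is strongly connected. The formulas
$\lambda$, the formulas $\exists y\,\lambda$, and the positive Boolean
combinations become existential bodies. The formulas $\neg\lambda$ and
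$\forall z\,(E(x,z)\to Y(z))$ become universal bodies. Finally, put a vacuous
$\nu$ in front of each body that is not directly below a fixpoint operator.
\end{proof}

\subsection{Ranks}

We may assume that each fixpoint variable $X$ of $\nf$ is bound once, by a
subformula $\psi_X$ with body $\beta_X$. We call $X$ existential or universal
according to its body. The \emph{ancestors} of $X$ are the $Y$ such that
$\psi_Y$ contains $\psi_X$, including $X$ itself, and $|X|$ is their number. A
call in $\beta_X$ is either $Y(z)$ for an ancestor $Y$, or $\psi_Y(z)$ for a
\emph{child} $Y$, with $|Y|=|X|+1$. In both cases it is a \emph{call to $Y$ at
$z$}.

In a \emph{labelled structure}, each element $a$ \emph{claims} some of the
fixpoint variables, and has for each $X$ a \emph{rank} $r(X,a)$, which is a
sequence of $|X|$ ordinals. Thus $a$ carries $m=\sum_X|X|$ ordinals, its
\emph{values}.

\begin{definition}
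Let $Y$ be called in $\beta_X$. The pair $(Y,b)$ \emph{supports} $(X,a)$ if $b$
claims $Y$ and $r(Y,b)\le r(X,a)$, where the longer rank is truncated to the
length of the shorter one, and the inequality must be strict if $Y$ is an
ancestor of $X$ bound by $\mu$. A claim of $X$ at $a$ is \emph{justified} if
$\beta_X(a)$ holds when each call to $Y$ at $z$ is read as ``$(Y,z)$ supports
$(X,a)$''. A labelled structure is \emph{certified} if all claims are justified
and every element claims the outermost variable of $\nf$.
\end{definition}

The next lemma is the signature lemma of Streett and Emerson~\cite{SE89},
adapted to our syntax. We include the proof.

\begin{lemma}\label{lem-ranks}
A structure satisfies $\forall x\,\nf(x)$ iff it has a certified labelling. If
$\mu$ does not occur in $\nf$, all values can be taken to be $0$.
\end{lemma}

\begin{proof}
We write $\sigma|Y$ for the prefix of length $|Y|$ of a sequence $\sigma$.

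Assume that $\forall x\,\nf(x)$ holds. By induction on $|X|$ we define sets
$V_X^\sigma$ and $W_X^\sigma$ for all $\sigma$ of length $|X|$. Interpret each
proper ancestor $Y$ of $X$ by $V_Y^{\sigma|Y}$. Then $\beta_X$ defines a
monotone operator $F$, which does not depend on the last entry $\xi$ of
$\sigma$. Let $V_X^\sigma$ be $F^\xi$ if $X$ is bound by $\mu$, and the greatest
fixpoint of $F$ otherwise. Let $W_X^\sigma=F(V_X^\sigma)$. Under this
interpretation, $\psi_X$ defines the union of the sets $W_X^\sigma$ as $\xi$
varies.

Let $a$ claim $X$ if $a\in W_X^\sigma$ for some $\sigma$, and let $r(X,a)$ be
the least such $\sigma$. The other ranks consist of zeros. Every element claims
the outermost variable, and in the absence of $\mu$ all values are $0$. If $a$
claims $X$ with rank $\sigma$, then $\beta_X(a)$ holds when each ancestor $Y$ is
interpreted by $V_Y^{\sigma|Y}$. Suppose that a call to $Y$ at $b$ is true under
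this interpretation. Then $b\in W_Y^\tau$, where $\tau=\sigma|Y$ if $Y$ is an
ancestor bound by $\nu$, where $\tau<\sigma|Y$ if $Y$ is an ancestor bound by
$\mu$, and where $\tau$ extends $\sigma$ if $Y$ is a child. As $r(Y,b)\le\tau$,
the pair $(Y,b)$ supports $(X,a)$. Calls occur positively, so the claim is
justified.

Conversely, take a certified labelling. Let $U_X^\sigma$ be the set of elements
that claim $X$ with rank $<\sigma$ if $X$ is bound by $\mu$, and with rank
$\le\sigma$ otherwise. We prove the following for each $X$, assuming it for the
children of $X$. For the outermost variable it gives the lemma.
\begin{quote}
Let $\tau$ have length $|X|-1$. Let $A$ be the set of elements that claim $X$
with a rank whose prefix of that length is $\le\tau$. Then $\psi_X$ holds on $A$
when each proper ancestor $Y$ of $X$ is interpreted by $U_Y^{\tau|Y}$.
\end{quote}
Let $F$ be the operator defined by $\beta_X$ under this interpretation. Take
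$a\in A$ and put $\sigma=r(X,a)$. If $(Y,b)$ supports $(X,a)$, then the call to
$Y$ at $b$ is true when each ancestor $Z$ of $X$ is interpreted by
$U_Z^{\sigma|Z}$. This holds by definition if $Y$ is an ancestor, and by the
induction hypothesis if $Y$ is a child. Since the claim is justified, and
$\sigma|Z\le\tau|Z$ for proper ancestors $Z$, monotonicity gives
$a\in F(U_X^\sigma)$. Note that $U_X^\sigma\subseteq A$. If $X$ is bound by
$\nu$, we obtain $A\subseteq F(A)$, so $A$ is contained in the greatest
fixpoint. If $X$ is bound by $\mu$, induction on $\sigma$ shows that $a$ is in
the least fixpoint.
\end{proof}

A \emph{morphism} of labelled structures is a homomorphism $f$ such that $a$ and
$f(a)$ always have the same claims and ranks. The shape of the bodies gives
three facts.
\begin{itemize}
\item[(E)] An existential claim justified at $a$ is justified at $f(a)$.
\item[(U)] A universal claim justified at $f(a)$ is justified at $a$.
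\item[(L)] A universal claim that is not justified is already not justified in
  some connected induced substructure with at most $k$ elements.
\end{itemize}

\section{Trees and finite models}\label{sec-trees}

Let $D=\{1,\dots,|\nf|\}$. The \emph{bag} of a word $u\in D^*$ is
$\{u\}\cup uD$. A \emph{tree} is a labelled structure with domain $D^*$ in which
each fact lies within a bag. A \emph{window} is defined in the same way, with
domain $D^{\le k}$. For a tree $T$ and a node $u$, the window $T_u$ is the
substructure induced on $uD^{\le k}$, with the prefix $u$ removed from the names
of its elements.

\begin{definition}
A window is \emph{good} if, in that window,
\begin{enumerate}
\item the root claims the outermost variable, and its existential claims are
  justified;
\item the universal claims of all elements are justified;
\item $E$ holds in both directions between the root and each of its children.
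\end{enumerate}
A tree is \emph{good} if all its windows are good.
\end{definition}

\begin{prop}\label{prop-trees}
The sentence $\phi$ has a model iff there is a good tree. It has a finite model
iff there is a good tree with finitely many distinct values.
\end{prop}

\begin{proof}
Let $M\models\phi$. Interpret $E$ as the full binary relation, and take a
certified labelling by Lemmas~\ref{lem-nf} and~\ref{lem-ranks}. For each element
$a$, choose elements $a_e$ ($e\in D$) that include witnesses for all existential
claims of $a$. Define $\pi:D^*\to M$ by choosing $\pi(\varepsilon)$ arbitrarily
and setting $\pi(ue)=\pi(u)_e$. Give $u$ the claims and ranks of $\pi(u)$, and
let a tuple within a bag be in a relation iff its image is. This defines a tree
$T$, and $\pi$ is a morphism. Condition~(2) follows from~(U), and condition~(3)
is clear. For~(1), choose in the bag of $u$ one preimage of each element of the
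image of that bag, taking $u$ for $\pi(u)$. This choice is a morphism into
$T_u$, so (E) applies. All values of $T$ are values of $M$, hence there are
finitely many if $M$ is finite.

Conversely, let $T$ be a good tree. For a residue $\rho$ modulo $k+1$, the
\emph{$\rho$-anchor} of a node $u$ is the longest prefix of $u$ whose length is
congruent to $\rho$, or $\varepsilon$ if there is none. If $v$ is this anchor,
then $u=vp$ with $|p|\le k$, and we call $(T_v,p)$ the \emph{$\rho$-view} of
$u$. The \emph{key} $\kappa(u)$ consists of the residue of $|u|$ and all $k+1$
views of $u$. It determines the claims and ranks of $u$.

Let $M$ be the labelled structure whose elements are the keys and whose facts
are the images under $\kappa$ of the facts of $T$. If $T$ has finitely many
values, then it has finitely many distinct windows, so $M$ is finite. Since
$\kappa$ is a surjective morphism, $E$ is strongly connected in $M$, every
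element claims the outermost variable, and all existential claims are justified.

For the universal claims, consider a connected induced substructure $A$ of $M$
with at most $k$ elements. Some residue $\rho$ is not the residue of any key in
$A$. Let $(w_c,p_c)$ be the $\rho$-view recorded in $c\in A$. A fact
$R(c_1,\dots,c_l)$ of $A$ is the image of a fact $R(u_1,\dots,u_l)$ of $T$ that
lies in the bag of some node $u$. No $|u_i|$ is congruent to $\rho$, so every
$u_i$ has the same $\rho$-anchor as $u$. Hence $w_{c_1}=\dots=w_{c_l}$, and
$R(p_{c_1},\dots,p_{c_l})$ holds in this window. As $A$ is connected, all the
$w_c$ are the same good window, and $c\mapsto p_c$ is a morphism from $A$ into
it. By (U) and (L), all universal claims of $M$ are justified.

Thus $M$ is certified, and $M\models\phi$ by Lemmas~\ref{lem-ranks}
and~\ref{lem-nf}.
\end{proof}

If $\phi$ is a satisfiable \unfo sentence, the first half of this proof yields a
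good tree in which all values are $0$. Hence \unfo has the finite model
property.

\section{Satisfiability}\label{sec-sat}

It remains to decide whether there is a good tree, and whether there is one with
finitely many values. We first state a finite criterion for each question. We
then prove its two directions and derive the algorithm.

\subsection{Stable sets}

A \emph{place} is a pair of a node and one of its $m$ coordinates, so that each
place holds one value. Two windows are \emph{similar} if they have the same
facts and claims, and the values at any two places compare in the same way in
both. Goodness is invariant under similarity, since ranks are only ever compared
lexicographically.

The \emph{top} of a window is its restriction to $D^{<k}$. For $e\in D$, its
\emph{$e$-part} is its restriction to $eD^{<k}$, with the prefix $e$ removed. In
a tree, the top of $T_{ue}$ equals the $e$-part of $T_u$. We relax this equality.

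\begin{definition}
A window $w'$ \emph{follows} $w$ in direction $e$ if the top of $w'$ is similar
to the $e$-part of $w$ and has, at each place, a smaller or equal value. A
non-empty set of windows is \emph{stable} if each member is followed, in each
direction, by some member.
\end{definition}

For finite models we also use \emph{double} windows and trees, which have $2m$
values at each node. The definitions above apply to them unchanged. We think of
a double window as giving two values $h(p)$ and $h^*(p)$ to each ordinary place
$p$. It is \emph{good} if its $h$-half is good, and \emph{mirrored} if
$h(p)<h(q)\Leftrightarrow h^*(p)>h^*(q)$ for all $p,q$. Both properties are
invariant under similarity.

\begin{example}
Take one direction, one value per node and $k=2$, and require the values to
increase along the branch. The window with values $(0,1,2)$ follows itself,
since its top $(0,1)$ lies below $(1,2)$. So there is a stable set. There is no
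stable set of mirrored windows, because the $h^*$-value of the root would
decrease forever. Indeed, the requirement can be met with ordinals, but not with
finitely many.
\end{example}

Let $d$ be the number of value positions in a double window, and let $N$ be the
number of similarity classes of double windows. These numbers also bound the
corresponding quantities for ordinary windows. Put $B=N\cdot d!\cdot d$, and
call a window \emph{small} if all its values are less than $B$.

\begin{theorem}\label{thm-criterion}
The sentence $\phi$ has a model iff there is a stable set of small good windows.
It has a finite model iff there is a stable set of small good mirrored windows.
\end{theorem}

\subsection{From trees to stable sets}

\begin{lemma}\label{lem-compress}
For every tree $T$, ordinary or double, there is a stable set of small windows,
each similar to a window of $T$.
\end{lemma}

\begin{proof}
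A \emph{state} is a pair $(u,L)$, where $u$ is a node and $L$ lists the distinct
values of $T_u$ in some order. Two states are \emph{alike} if their windows are
similar and the order isomorphism between their sets of values maps one list to
the other. There are at most $N\cdot d!$ classes of alike states. In each class
we \emph{choose} a state whose list is lexicographically least.

Let $s=(u,L)$ be a chosen state and let $e\in D$. Call a value \emph{shared} if
it occurs in the $e$-part of $T_u$, which is also the top of $T_{ue}$. We
\emph{update} $L$ as follows.
\begin{enumerate}
\item Replace each entry by the greatest shared value not exceeding it. Delete
  the entry if there is no such value.
\item Delete each entry that now repeats an earlier one.
\item Append the missing values of $T_{ue}$, in any order.
\end{enumerate}
The result is a state $(ue,L')$. Let $s^e$ be the chosen state alike to it, let
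$L''$ be the list of $s^e$, and let $\iota$ be the order isomorphism that maps
$L'$ to $L''$. By the choice of states, $L''\le L'$.

Consider the directed graph whose vertices are the pairs $(s,y)$, where $s$ is a
chosen state and $y$ is an entry of its list. It has at most $B$ vertices. Its
edges are the \emph{drops} $(s,y)\to(s,y')$ for $y'<y$, and the \emph{steps}
$(s,y)\to(s^e,\iota(y))$ for $e\in D$ and $y$ shared in direction $e$.

\begin{claim}\label{claim-cycle}
No closed walk contains a drop.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim-cycle}]
Suppose that one does. At each point of the walk there is a current list $L$ and
a current value $y$. Let $i\ge0$ be largest such that all lists on the walk have
at least $i$ entries and no step deletes any of the first $i$ entries. In a
step, the update cannot increase any of these $i$ entries, and passing from $L'$
to $L''$ cannot increase their sequence lexicographically. As the walk is
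closed, the first $i$ entries are the same in $L$, $L'$ and $L''$ at every step.
Call them \emph{frozen}.

A step does not change how $y$ compares with a frozen entry, and a drop lowers
$y$. As the walk is closed, these comparisons never change. As it contains a
drop, $y$ is never frozen.

Let $j$ be the least index such that $L_j\ge y$ and the interval $[y,L_j]$
contains no frozen entry. It exists because $y$ occurs in $L$, and $j>i$. A drop
does not increase $j$, since $y$ passes no frozen entry. In a step, $y$ is
shared, so the update replaces $L_j$ by a value in $[y,L_j]$. This value has
index at most $j$ in $L'$, and index less than $j$ if one of the first $j$
entries is deleted. Hence $j$ never increases. As the walk is closed, $j$ is
constant, and no step deletes any of the first $j$ entries. This contradicts the
maximality of $i$.
\end{proof}

Let $h(s,y)$ be the largest number of drops on a walk starting at $(s,y)$. By
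the claim, each drop leaves its strongly connected component, so $h(s,y)<B$. For
a chosen state $s=(u,L)$, obtain $w_s$ from $T_u$ by replacing each value $y$
with $h(s,y)$. The drops make $h(s,y)$ strictly increasing in $y$, so $w_s$ is
similar to $T_u$. The steps give $h(s^e,\iota(y))\le h(s,y)$ for shared $y$, so
$w_{s^e}$ follows $w_s$ in direction $e$. The windows $w_s$ form the required
set.
\end{proof}

\subsection{From stable sets to trees}

\begin{lemma}\label{lem-realize}
Let $\cS$ be a stable set of small windows.
\begin{enumerate}
\item If they are ordinary, there is a tree each of whose windows is similar to
  a member of $\cS$.
\item If they are mirrored, there is a tree with values in $\{0,\dots,4^B\}$
  each of whose windows is similar to the $h$-half of a member of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w_u\in\cS$ for each $u\in D^*$ so that $w_{ue}$ follows $w_u$ in
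direction $e$, and lay $w_u$ over $uD^{\le k}$. The nodes whose windows contain
a given tuple form a segment of a branch, and consecutive windows have the same
facts and claims on their overlap. So the $w_u$ together define the facts and
claims of a tree.

We assign a value $v(p)$ to each place $p$ of this tree, window by window from
the root down. When we reach a window other than the first, exactly the places
of its top have been treated. We treat the others one at a time. Write $h(p)$,
and in case~(2) also $h^*(p)$, for the entries of the current window $w_u$. For
treated places $p,q$ of this window we maintain that $h(p)=h(q)$ implies
$v(p)=v(q)$, and that $h(p)<h(q)$ implies
\begin{align}
 v(p)+\omega^{h(q)}&\le v(q) &&\text{in case (1),}\label{eq-ord}\\
 v(p)+2^{\,h(q)+h^*(p)}&\le v(q) &&\text{in case (2).}\label{eq-fin}
\end{align}
These conditions ensure that $v$ orders the places of each window as $h$ does.
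They survive the passage from $w_u$ to $w_{ue}$, because on the overlap the
comparisons stay the same and the exponents can only decrease.

We add to every window an auxiliary treated place $\bot$, with $h(\bot)=-1$ and
$v(\bot)=0$. In case~(2) we set $h^*(\bot)=B$ and also add a treated place
$\top$, with $h(\top)=B$, $h^*(\top)=-1$ and $v(\top)=4^B$. The conditions hold
initially.

Let $p$ be the next place. If $h(p)=h(q)$ for a treated $q$, put $v(p)=v(q)$.
Otherwise, let $p^-$ be a treated place with the greatest $h$-value below
$h(p)$. In case~(2), let also $p^+$ be one with the least $h$-value above
$h(p)$.

\emph{Case (1).} Put $v(p)=v(p^-)+\omega^{h(p)}$, using ordinal arithmetic. Let
$q$ be treated. If $h(q)<h(p)$, then $v(q)\le v(p^-)$, so
$v(q)+\omega^{h(p)}\le v(p)$. If $h(q)>h(p)$, then $\omega^{h(q)}$ absorbs
$\omega^{h(p)}$, so
\[
 v(p)+\omega^{h(q)}=v(p^-)+\omega^{h(q)}\le v(q).
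\]
Thus \eqref{eq-ord} is maintained.

\emph{Case (2).} Put $v(p)=\frac12(v(p^-)+v(p^+))$, allowing rational values for
now. Let $q$ be treated. If $h(q)<h(p)$, then $v(q)\le v(p^-)$, so
\[
 v(p)-v(q)\ \ge\ \tfrac12\bigl(v(p^+)-v(q)\bigr)\ \ge\ 2^{\,h(p^+)-1+h^*(q)}
 \ \ge\ 2^{\,h(p)+h^*(q)}.
\]
If $h(q)>h(p)$, then $v(q)\ge v(p^+)$, and $h^*(p^-)>h^*(p)$ because the window
is mirrored, so
\[
 v(q)-v(p)\ \ge\ \tfrac12\bigl(v(q)-v(p^-)\bigr)\ \ge\ 2^{\,h(q)+h^*(p^-)-1}
 \ \ge\ 2^{\,h(q)+h^*(p)}.
\]
Thus \eqref{eq-fin} is maintained. In the end all values lie between $0$ and
$4^B$, and distinct values in a window differ by at least $1$. Rounding all
values down therefore preserves the comparisons within each window.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
By Proposition~\ref{prop-trees} we may replace models by good trees. Both ``if''
directions then follow from Lemma~\ref{lem-realize}, and the first ``only if''
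direction from Lemma~\ref{lem-compress}. For the second, take a good tree with
finitely many values, and rename them $0,\dots,c$ in increasing order. Setting
$h^*=c-h$ gives a double tree whose windows are good and mirrored. Apply
Lemma~\ref{lem-compress} to this tree.
\end{proof}

\subsection{The algorithm}

List all small good windows or, for finite satisfiability, all small good
mirrored windows. As long as some window has a direction in which no remaining
window follows it, remove that window. Accept if the final set is non-empty. No
member of a stable subset is ever removed, and a non-empty final set is stable.
By Theorem~\ref{thm-criterion} the algorithm is correct.

A window has at most $(k+1)|\nf|^k=2^{O(n^2)}$ nodes, and $m\le|\nf|^2$. Hence
$d$, and the number of possible facts and claims in a window, are at most
$2^{\mathrm{poly}(n)}$. Each similarity class has a member with values below
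$d$, so $N$ and $B$ are at most doubly exponential. A small window is therefore
described by $2^{\mathrm{poly}(n)}$ bits. Goodness is tested in exponential time
by trying all assignments to the at most $k$ variables of each body. The
algorithm runs in time polynomial in the number of small windows, which is
doubly exponential in $n$. This proves the upper bounds of
Theorem~\ref{thm-main}.

\section{Lower bounds}\label{sec-lower}

Since \unfo is contained in \unfp and has the finite model property, the next
proposition completes the proof of Theorem~\ref{thm-main}. The encoding is
essentially that of~\cite{CS13}.

\begin{prop}
Satisfiability for \unfo is \twoexp-hard over a fixed finite schema.
\end{prop}

\begin{proof}
Alternating exponential space equals \twoexp~\cite{CKS81}. Fix an alternating
machine for a \twoexp-complete language that uses $2^\ell$ tape cells, with
$\ell$ polynomial in the length of the input. We may assume that all
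computations halt and that the head avoids the two end cells. We also assume
that each configuration has a first and a second successor, a halting
configuration being its own successor.

Write configurations as words of length $2^\ell$ over an alphabet $\Gamma$, with
the state attached to the scanned letter. There are functions
$f_1,f_2:\Gamma^3\to\Gamma$ such that $f_j$ computes the letter at address $p$
of the $j$-th successor from the letters at $p-1,p,p+1$, taken modulo $2^\ell$.
The \emph{losing} configurations form the least set that contains the rejecting
ones, the universal ones with a losing successor, and the existential ones with
two losing successors. The input is accepted iff the initial configuration is
not losing.

The schema has binary symbols $F_0,F_1,S_1,S_2$ and unary symbols $\Rej$ and
$P_a$ ($a\in\Gamma$). Say that $y$ is a \emph{cell} of $c$ with address
$p\in\{0,1\}^\ell$ if a path labelled $F_{p_1},\dots,F_{p_\ell}$ leads from $c$
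to $y$, and that $y$ \emph{carries} $a$ if $P_a(y)$ holds. Consider the
following statements.
\begin{enumerate}
\item $F_0$ and $F_1$ are disjoint, and every element has an outgoing edge in
  each of the four binary relations.
\item If $S_j(c,c')$ holds, and cells of $c$ with addresses $p-1,p,p+1$ carry
  $a,a',a''$, then every cell of $c'$ with address $p$ carries $f_j(a,a',a'')$.
\item $\Rej(c)$ holds in each of these cases: a cell of $c$ carries a rejecting
  state; a cell of $c$ carries a universal state, and some $S_1$- or
  $S_2$-successor of $c$ is in $\Rej$; a cell of $c$ carries an existential
  state, and both an $S_1$-successor and an $S_2$-successor of $c$ are in $\Rej$.
\item For some $c$ outside $\Rej$, each cell of $c$ carries the letter that the
  initial configuration has at its address.
\end{enumerate}

They can be written in \unfo in polynomial time. This is clear for~(1). Given
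(1), let $\theta$ be a propositional condition, in negation normal form, on the
bits of several addresses. To say that certain elements are cells whose
addresses satisfy $\theta$, quantify existentially over the paths, require
$F_0\lor F_1$ of each edge, and replace each literal of $\theta$ by the atom
$F_0$ or $F_1$ on the corresponding edge. The conditions ``$p'=p+1$'' and ``the
initial configuration has $a$ at $p$'' have propositional formulas of polynomial
size. So (2), (3) and the last part of~(4) are conjunctions of formulas
$\neg\exists\bar y\,(\chi\land\neg P(y))$, with $\chi$ existential positive, $P$
unary, and at most one free variable.

Take a model of (1)--(4). Say that $c$ \emph{represents} a configuration if each
cell of $c$ carries the letter of that configuration at its address. By (1) and
(2), such a $c$ has an $S_j$-successor, and all its $S_j$-successors represent
the $j$-th successor configuration. By (3) and induction, every element that
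represents a losing configuration is in $\Rej$. By (4), the input is accepted.

Conversely, assume that the input is accepted. Take the tree of all words over
$\{F_0,F_1,S_1,S_2\}$, with the four child relations. Each word $c$ over
$\{S_1,S_2\}$ determines a configuration reached from the initial one. Put $c$
in $\Rej$ if this configuration is losing, and let the cells of $c$ carry its
letters. With no other unary facts, this is a model of (1)--(4).
\end{proof}

\section{Discussion}\label{sec-discussion}

\subsection{Comparison with earlier proofs}

In the proof of~\cite{CS13}, each conjunctive query is replaced by a list of all
the acyclic configurations that can produce it, and short cycles are then
removed by~\cite{Otto04}. Here a query is evaluated inside a window, and the
quotient by keys may keep its short cycles, because they map back into a window.
The theorems of~\cite{Vardi98,Boj02} are replaced by Lemmas~\ref{lem-compress}
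and~\ref{lem-realize}. The disjunctive normal form step in Lemma~\ref{lem-nf} is
taken from~\cite{CS13}. The results of that paper on model checking and
expressive power are separate from Theorem~\ref{thm-main}, and we have not
addressed them.

The proof in~\cite{BCS15} applies to the larger guarded negation logics. It
reduces them to guarded fixpoint logic using the covers of~\cite{BGO14}, and for
finite structures it relies on~\cite{BB12}, which in turn uses~\cite{Boj02} as a
black box. Fiuk~\cite{Fiuk26} recently gave a simple probabilistic proof of the
finite model property for the guarded fragment, a logic without fixpoints that
does not contain \unfo.

\subsection{Sources of the ideas}

The closest earlier work is Boja\'nczyk's~\cite{Boj02}, to which we owe the
principle that finite models correspond to trees with bounded signatures. The
ranks are those of~\cite{SE89}. Replacing ordinal annotations by smaller ones
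goes back to Kozen~\cite{Kozen88}, and searching for bounded annotations is the
idea behind progress measures~\cite{Jur00} and Safraless
procedures~\cite{KV05}. The elimination algorithm is in the style of
Pratt~\cite{Pratt79}.

The list in Lemma~\ref{lem-compress} is a variant of the latest appearance
record~\cite{GH82}. Similar lists of merging runs are used to determinize
limit-deterministic automata~\cite{EKRS17,HSD18}. A list suffices here because
the values in a window are linearly ordered, so a value that is not shared has
one best replacement. Choosing least representatives is the usual way to obtain
positional strategies from signatures~\cite{EJ91}.

The realization of sequences of order constraints is studied
in~\cite{ST11,EFK21}, and insertion at the midpoint is used for this purpose by
Exibard, Filiot and Khalimov~\cite{EFK21}. Avoiding one residue class of levels
is Baker's shifting technique~\cite{Baker94}. Finite quotients of tree-like
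models that remember ancestors, or the depth modulo a constant, appear in work
on finite controllability~\cite{GM13,BKMO24}.

\subsection{Size of models}

The quotient in Proposition~\ref{prop-trees} has one element per key. Counting
keys shows that a satisfiable \unfo sentence has a model of doubly exponential
size. With the bound $4^B$ of Lemma~\ref{lem-realize}, it also shows that a
finitely satisfiable \unfp sentence has a model of at most triply exponential
size.

\end{document}
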